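\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}{Remark}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\tr}{\operatorname{tr}}

\title[A scalar equation for linearized power densities]{A scalar equation for the linearized power densities of anisotropic conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the recovery of an anisotropic perturbation of a known conductivity in dimension $n\ge2$ from the linearized power densities of $n+1$ solutions. Bal, Guo and Monard proved uniqueness and stability for this problem, assuming that an auxiliary strongly coupled elliptic system is injective.

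We give a short proof of their theorem in which the system is replaced by one scalar Dirichlet problem. This problem obeys the maximum principle, so the injectivity assumption can be dropped. The same scalar equation yields their higher-order stability estimate without pseudo-differential calculus.
\end{abstract}

\maketitle

\section{Introduction}

Electrical measurements at the boundary of a body resolve its conductivity poorly. Hybrid imaging methods improve the resolution by coupling these measurements with ultrasound. A first step produces functionals of the conductivity at interior points, and a second step recovers the conductivity from them; see \cite{ABCTF,GS} and the monograph \cite{AC}.

This paper deals with the second step when the potential solves
\begin{align}
 \nabla\cdot(\gamma\nabla u)=0\quad(X),\qquad u|_{\partial X}=g, \label{eq:cond}
\end{align}
and the functionals are the power densities $\nabla u\cdot\gamma\nabla u'$ of pairs of solutions.

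For the non-linear problem, explicit inversions were found for scalar $\gamma$ in \cite{CFGK,BBMT} and for tensor-valued $\gamma$ in \cite{MB2,MBn}; later developments include \cite{MR,KMS}. For the linearized problem with scalar $\gamma$, ellipticity was established in \cite{KS,Bal}. Ellipticity leaves open the possibility of a finite-dimensional kernel. This question was approached by unique continuation in \cite{Bal} and by genericity arguments in \cite{KS2}.

The linearized anisotropic problem was studied by Bal, Guo and Monard \cite{BGM}, using $n+1$ solutions. Their main theorem states that the perturbation is determined with the loss of one derivative, and that its trace relative to the background is determined with no loss. It assumes that a certain system of $n$ coupled elliptic equations has trivial kernel, which they verify for constant and nearly constant backgrounds. By a separate microlocal argument they also obtain estimates in all Sobolev norms for compactly supported perturbations.

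Here we derive both results from one observation. A suitable linear combination of the linearized solutions satisfies a \emph{scalar} elliptic equation with no zeroth-order term, and the linearized solutions can be read off from its gradient. No assumption on a kernel is needed. The only results quoted in the proofs are two textbook facts on scalar elliptic equations.

\section{Statement of the main results}

Let $X\subset\Rm^n$, $n\ge2$, be a bounded domain. Let $\gamma_0$ be a known symmetric, bounded and uniformly elliptic tensor on $X$, and put $L_0:=-\nabla\cdot(\gamma_0\nabla)$. Fix boundary conditions $g_1,\dots,g_{n+1}$. For the conductivity $\gamma_0+\varepsilon\gamma$, with $\gamma$ symmetric, the solutions of \eqref{eq:cond} are $u_i+\varepsilon v_i$ to first order, where
\begin{align}
 L_0u_i=0,\quad u_i|_{\partial X}=g_i,\qquad\qquad L_0v_i=\nabla\cdot(\gamma\nabla u_i),\quad v_i\in H^1_0(X). \label{eq:uv}
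\end{align}
The first-order variations of the power densities are
\begin{align}
 dH_{ij}=dH_{ji}=\nabla u_i\cdot\gamma\nabla u_j+\nabla u_i\cdot\gamma_0\nabla v_j+\nabla u_j\cdot\gamma_0\nabla v_i. \label{eq:dH}
\end{align}
The data are $dH:=\{dH_{ij}:\ 1\le i\le n,\ i\le j\le n+1\}$. \emph{Repeated indices are always summed from $1$ to $n$.} We work under the two hypotheses of \cite{BGM}, stated over an open set $\Omega\subseteq X$.

\begin{hypothesis}\label{hyp:det}
We have $\inf_\Omega\det(\nabla u_1,\dots,\nabla u_n)>0$.
\end{hypothesis}

There are then unique functions $\lambda_1,\dots,\lambda_n$ on $\Omega$, given by Cramer's rule, such that
\begin{align}
 \nabla u_{n+1}=\lambda_i\nabla u_i. \label{eq:lambda}
\end{align}
We set $Z_i:=\nabla\lambda_i$ and $Z:=[Z_1|\dots|Z_n]$.

\begin{hypothesis}\label{hyp:Z}
The matrix $Z$ is uniformly invertible over $\Omega$.
\end{hypothesis}

The regularity required of the background is
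\begin{align}
 \gamma_0,\ \nabla u_1,\dots,\nabla u_{n+1},\ Z\ \in W^{1,\infty}(\Omega). \tag{R}\label{eq:R}
\end{align}
This makes explicit a standing convention of \cite{BGM}. The proof there takes the coefficients of its formulas to be bounded, and these involve $Z^{-1}$ and the first derivatives of $\gamma_0$, $\nabla u_i$ and $Z$. We use no smoothness of $\partial X$. Constants $C$ depend on the domains and the background, never on $\gamma$.

\subsection{Past work and heuristics}

Write $\bfv=(v_1,\dots,v_n)^T$. As shown in \cite{BGM}, the data determine the field $\nabla v_{n+1}-\lambda_i\nabla v_i$, and $\gamma$ is an algebraic function of $dH$ and $\nabla\bfv$. The matrix $Z$ and its symmetry property \eqref{eq:sym} below come from the non-linear theory \cite{MBn}. We use these ingredients and reprove them. In \cite{BGM}, $v_{n+1}$ is eliminated by taking a curl, and a further differentiation leads to the coupled system for $\bfv$.

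We keep $v_{n+1}$ and take as unknown the single function
\begin{align}
 w:=v_{n+1}-\lambda_iv_i. \label{eq:w}
\end{align}
This choice is suggested by the classical Legendre transform. By \eqref{eq:lambda}, we have $d(u_{n+1}-\lambda_iu_i)=-u_i\,d\lambda_i$. In the local coordinates $\lambda_i$, the functions $-u_i$ are therefore the partial derivatives of one potential, and $w$ is the first variation of that potential. This interpretation is not used in the proofs.

\subsection{Explicit inversion}

Let $(E_1,\dots,E_n)$ be the frame dual to the gradients, so that $E_i\cdot\nabla u_j=\delta_{ij}$ for $i,j\le n$. Define a vector field $b$ from the background by
\begin{align}
 b\cdot Z_j=\nabla\cdot(\gamma_0Z_j),\qquad 1\le j\le n, \label{eq:b}
\end{align}
and define two linear combinations of the undifferentiated data by
\begin{align}
 F:=(dH_{n+1,j}-\lambda_i\,dH_{ij})\,\gamma_0^{-1}E_j,\qquad h:=(Z_i\cdot E_j)\,dH_{ij}+b\cdot F. \label{eq:Fh}
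\end{align}

\begin{proposition}\label{prop:scalar}
Suppose that Hypotheses \ref{hyp:det}, \ref{hyp:Z} and \eqref{eq:R} hold over $\Omega$. Then, in $\Omega$,
\begin{align}
 L_0w+b\cdot\nabla w&=h, \label{eq:scalar}\\
 Z\bfv&=F-\nabla w, \label{eq:v}\\
 \gamma&=dH_{ij}\,E_i\otimes E_j-\gamma_0\nabla v_j\otimes E_j-E_j\otimes\gamma_0\nabla v_j. \label{eq:gamma}
\end{align}
\end{proposition}

When $\Omega=X$, the function $w$ vanishes on the boundary, and these three lines give $w$, $\bfv$ and $\gamma$ in turn. The resulting theorem is \cite[Theorem 2.4]{BGM} with its injectivity assumption removed.

\begin{theorem}\label{thm:main}
Suppose that Hypotheses \ref{hyp:det}, \ref{hyp:Z} and \eqref{eq:R} hold over $X$. Then every symmetric $\gamma\in L^2(X)$ is uniquely determined by $dH$, and
\begin{align}
 \|\tr(\gamma_0^{-1}\gamma)\|_{H^1(X)}+\|\gamma\|_{L^2(X)}\le C\|dH\|_{H^1(X)}. \label{eq:main}
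\end{align}
\end{theorem}

\begin{remark}[Constant background]
Let $\gamma_0$ be constant. As in \cite{BGM}, take $u_i=x_i$ and $u_{n+1}=\frac12x\cdot Qx$, with $Q$ symmetric, invertible and $\tr(Q\gamma_0)=0$. Then $Z=Q$ and $b=0$, and \eqref{eq:scalar} is the Poisson equation $L_0w=Q_{ij}\,dH_{ij}$.
\end{remark}

\subsection{Higher-order estimates}

Proposition \ref{prop:scalar} also gives the stability estimate obtained microlocally in \cite[Section 2.2]{BGM}.

\begin{theorem}\label{thm:higher}
Let $\Omega\subset\subset X$ be open, and let $\gamma_0$ be smooth near $\overline\Omega$. Suppose that Hypotheses \ref{hyp:det} and \ref{hyp:Z} hold over $\Omega$, and let $k\ge1$ be an integer. Then every symmetric $\gamma\in L^2(X)$ with compact support in $\Omega$ satisfies
\begin{align}
 \|\tr(\gamma_0^{-1}\gamma)\|_{H^k(\Omega)}+\|\gamma\|_{H^{k-1}(\Omega)}\le C\big(\|dH\|_{H^k(\Omega)}+\|\gamma\|_{L^2(\Omega)}\big). \label{eq:higher}
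\end{align}
\end{theorem}

In \cite{BGM} the second term on the left is the norm of $\gamma-\frac1n\tr(\gamma_0^{-1}\gamma)\gamma_0$, which gives an equivalent statement. If Theorem \ref{thm:main} applies as well, the last term of \eqref{eq:higher} can be replaced by $\|dH\|_{H^1(X)}$.

\subsection{Outline}

After the preliminaries of Sec.~\ref{ssec:prelim}, we prove Proposition \ref{prop:scalar} in Sec.~\ref{ssec:scalar}, treat the trace in Sec.~\ref{ssec:trace}, and prove Theorem \ref{thm:main} in Sec.~\ref{ssec:main}. Theorem \ref{thm:higher} is proved in Sec.~\ref{sec:higher}.

\section{Explicit inversion}

\subsection{Preliminaries and notation}\label{ssec:prelim}

We write $(U\otimes V)W=(V\cdot W)U$. Duality of the two frames means that every vector $V$ satisfies
\begin{align}
 V=(V\cdot\nabla u_j)E_j=(V\cdot E_j)\nabla u_j. \label{eq:frame}
\end{align}
Under the assumptions of Proposition \ref{prop:scalar}, the quantities $\gamma_0^{-1}$, $E_j$, $\lambda_i$ and $Z^{-1}$ lie in $W^{1,\infty}(\Omega)$, and $b$ is bounded. Multiplication by a $W^{1,\infty}$ function preserves $H^1_0$, and hence $H^{-1}$. The Leibniz rule holds in $H^{-1}$ for the product of such a function with an $L^2$ function, which justifies the differentiations below.

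Testing $L_0\phi$ against $\phi$ and using the Poincar\'e inequality gives the energy estimate
\begin{align}
 \|\phi\|_{H^1(\Omega)}\le C\|L_0\phi\|_{H^{-1}(\Omega)},\qquad \phi\in H^1_0(\Omega). \label{eq:energy}
\end{align}
We quote two standard results.
\begin{itemize}
\item[(A)] \emph{Dirichlet problem} \cite[Theorem 8.3 and Corollary 8.7]{GT}. If $b\in L^\infty(X)$ and $h\in L^2(X)$, then $L_0w+b\cdot\nabla w=h$ has exactly one solution $w\in H^1_0(X)$, and $\|w\|_{H^1(X)}\le C\|h\|_{L^2(X)}$. This rests on the weak maximum principle, and $b$ need not be small.
\item[(B)] \emph{Interior regularity} \cite[Theorem 8.10]{GT}. Let $\gamma_0$ be smooth near the closure of an open set $O$, let $O'\subset\subset O$, and let $m\ge0$. If $\phi\in H^1(O)$ and $L_0\phi\in H^m(O)$, then $\|\phi\|_{H^{m+2}(O')}\le C(\|L_0\phi\|_{H^m(O)}+\|\phi\|_{H^1(O)})$.
\end{itemize}
Fact (B) is needed only for Theorem \ref{thm:higher}.

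\subsection{Proof of Proposition \ref{prop:scalar}}\label{ssec:scalar}

By \eqref{eq:uv}, the linearized currents
\[
 J_i:=\gamma\nabla u_i+\gamma_0\nabla v_i,\qquad 1\le i\le n+1,
\]
are divergence-free. Equation \eqref{eq:dH} says that $J_i\cdot\nabla u_j=dH_{ij}-\nabla u_i\cdot\gamma_0\nabla v_j$, so by \eqref{eq:frame},
\begin{align}
 J_i=(dH_{ij}-\nabla u_i\cdot\gamma_0\nabla v_j)\,E_j,\qquad 1\le i\le n+1. \label{eq:J}
\end{align}
Substituting this into $\gamma=\gamma\nabla u_i\otimes E_i=(J_i-\gamma_0\nabla v_i)\otimes E_i$ gives \eqref{eq:gamma}.

Next we compute $J_{n+1}-\lambda_iJ_i$ in two ways, from \eqref{eq:J} and from the definition of the currents. In both, the terms containing $\nabla u_{n+1}-\lambda_i\nabla u_i$ vanish, and we obtain
\begin{align}
 \gamma_0F=J_{n+1}-\lambda_iJ_i=\gamma_0(\nabla v_{n+1}-\lambda_i\nabla v_i)=\gamma_0(\nabla w+v_jZ_j). \label{eq:two}
\end{align}
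This proves \eqref{eq:v}. Since $\nabla\cdot(J_{n+1}-\lambda_iJ_i)=-Z_i\cdot J_i$, taking the divergence of \eqref{eq:two} and using \eqref{eq:b} yields
\begin{align}
 L_0w=Z_i\cdot J_i+Z_j\cdot\gamma_0\nabla v_j+b\cdot Z\bfv. \label{eq:Lw}
\end{align}
Differentiating \eqref{eq:lambda} shows that the matrix $Z_i\otimes\nabla u_i=\nabla^2u_{n+1}-\lambda_i\nabla^2u_i$ is symmetric. Applying this matrix and its transpose to $E_j$, we get
\begin{align}
 Z_j=(Z_i\cdot E_j)\nabla u_i. \label{eq:sym}
\end{align}
Hence \eqref{eq:J} gives
\[
 Z_i\cdot J_i=(Z_i\cdot E_j)\,dH_{ij}-Z_j\cdot\gamma_0\nabla v_j.
\]
The derivatives of $\bfv$ thus cancel in \eqref{eq:Lw}. What remains is $L_0w=(Z_i\cdot E_j)\,dH_{ij}+b\cdot(F-\nabla w)$, which is \eqref{eq:scalar}. \qed

\subsection{A gradient equation for the trace}\label{ssec:trace}

In \cite{BGM}, the extra derivative on the trace is gained by linearizing a formula of \cite{MBn} for the gradient of the logarithm of the determinant. It can be read directly from $\nabla\cdot J_i=0$.

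\begin{lemma}\label{lem:trace}
Under the assumptions of Proposition \ref{prop:scalar}, the estimate
\begin{align}
 \|\tr(\gamma_0^{-1}\gamma)\|_{H^k(\Omega)}\le C\big(\|dH\|_{H^k(\Omega)}+\|\bfv\|_{H^k(\Omega)}\big) \label{eq:trace}
\end{align}
holds for $k=1$. It holds for every $k\ge1$ if $\gamma_0$ and the $u_i$ are smooth near $\overline\Omega$.
\end{lemma}

\begin{proof}
Put $t:=E_j\cdot\nabla v_j$. By \eqref{eq:gamma},
\[
 \tr(\gamma_0^{-1}\gamma)=(E_i\cdot\gamma_0^{-1}E_j)\,dH_{ij}-2t,
\]
so it suffices to bound $\nabla t$ in $H^{k-1}(\Omega)$. For $i,j\le n$, consider the antisymmetric matrices $A_{ij}:=\gamma_0\nabla u_i\otimes E_j-E_j\otimes\gamma_0\nabla u_i$. In terms of them, \eqref{eq:J} reads
\[
 J_i+t\,\gamma_0\nabla u_i=dH_{ij}E_j+A_{ij}\nabla v_j.
\]
We take the divergence. The fields $J_i$ and $\gamma_0\nabla u_i$ are divergence-free, and the second derivatives of $v_j$ drop out because $A_{ij}$ is antisymmetric. With $\nabla\cdot A_{ij}$ denoting the vector of divergences of the columns, this gives
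\[
 \nabla u_i\cdot\gamma_0\nabla t=\nabla\cdot(dH_{ij}E_j)+(\nabla\cdot A_{ij})\cdot\nabla v_j,\qquad 1\le i\le n.
\]
By \eqref{eq:frame}, $\nabla t$ is therefore a linear combination of $dH$, $\nabla dH$ and $\nabla\bfv$. The coefficients are bounded, and in the smooth case so are all their derivatives. This proves \eqref{eq:trace}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:main}

All norms are over $X$, and we may assume $dH\in H^1$. By \eqref{eq:w} we have $w\in H^1_0$, so (A) and \eqref{eq:scalar} give
\begin{align}
 \|w\|_{H^1}+\|L_0w\|_{L^2}\le C\|h\|_{L^2}\le C\|dH\|_{L^2}. \label{eq:west}
\end{align}
By \eqref{eq:v}, each component $\phi=F_p-\partial_pw$ of $Z\bfv$ belongs to $H^1_0$. Commuting $\partial_p$ with $L_0$, we find
\[
 L_0\phi=L_0F_p-\partial_p(L_0w)-\nabla\cdot\big((\partial_p\gamma_0)\nabla w\big).
\]
By \eqref{eq:Fh} and \eqref{eq:west}, the right-hand side has $H^{-1}$ norm at most $C\|dH\|_{H^1}$. The energy estimate \eqref{eq:energy} then bounds $Z\bfv$ in $H^1$. Since $Z^{-1}\in W^{1,\infty}$, we conclude that
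\[
 \|\bfv\|_{H^1}\le C\|dH\|_{H^1}.
\]
Formula \eqref{eq:gamma} now bounds $\|\gamma\|_{L^2}$, and Lemma \ref{lem:trace} bounds $\|\tr(\gamma_0^{-1}\gamma)\|_{H^1}$. This proves \eqref{eq:main}. In particular $dH=0$ forces $\gamma=0$, and uniqueness follows by linearity. \qed

\section{Higher-order estimates}\label{sec:higher}

We repeat the commutation argument of Sec.~\ref{ssec:main} with derivatives of $\gamma$ in place of $Z\bfv$. The compact support of $\gamma$ supplies the boundary condition.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
All norms are over $\Omega$, and we may assume $dH\in H^k$. By (B), the $u_i$ are smooth near $\overline\Omega$. Thus \eqref{eq:R} holds, and all coefficients in Proposition \ref{prop:scalar} have bounded derivatives of every order on $\Omega$. Apply to \eqref{eq:uv} the energy estimate on $X$, followed, if $m\ge1$, by (B) in a neighborhood of $\overline\Omega$. Since $\gamma$ is supported in $\Omega$, this gives
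\begin{align}
 \|v_i\|_{H^{m+1}}\le C\|\gamma\|_{H^m},\qquad 1\le i\le n+1,\quad m\ge0. \label{eq:forward}
\end{align}

Let $0\le m\le k-2$ and suppose that $\gamma\in H^m$. We claim that
\begin{align}
 \|\gamma\|_{H^{m+1}}\le CN,\qquad N:=\|dH\|_{H^{m+2}}+\|\gamma\|_{H^m}. \label{eq:step}
\end{align}
By \eqref{eq:w}, \eqref{eq:v} and \eqref{eq:forward}, we have $\|w\|_{H^{m+2}}\le CN$. Equation \eqref{eq:scalar} then gives $\|L_0w\|_{H^{m+1}}\le CN$, and (B) shows that $w\in H^{m+3}_{\rm loc}(\Omega)$.

Let $\phi$ be an entry of $\partial^\alpha\gamma$ with $|\alpha|\le m$. Inserting $\bfv=Z^{-1}(F-\nabla w)$ into \eqref{eq:gamma}, we can write
\[
 \phi=P\,dH+Sw,
\]
where $P$ is a differential operator of order at most $m+1$ and $S$ is a scalar differential operator of order at most $m+2$. Hence $\phi\in H^1_{\rm loc}(\Omega)$. As $\phi$ has compact support, $\phi\in H^1_0(\Omega)$. Moreover,
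\[
 L_0\phi=L_0P\,dH+S(L_0w)+[L_0,S]w.
\]
The operators $L_0P$ and $[L_0,S]$ have order at most $m+3$, so they map $H^{m+2}$ boundedly into $H^{-1}$. Likewise $S$ maps $H^{m+1}$ boundedly into $H^{-1}$. Therefore $\|L_0\phi\|_{H^{-1}}\le CN$, and \eqref{eq:energy} proves \eqref{eq:step}.

Induction on $m$ now gives $\|\gamma\|_{H^{k-1}}\le C(\|dH\|_{H^k}+\|\gamma\|_{L^2})$; for $k=1$ this is trivial. By \eqref{eq:forward}, the same bound holds for $\|\bfv\|_{H^k}$, and Lemma \ref{lem:trace} completes the proof of \eqref{eq:higher}.
\end{proof}

\end{document}
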